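\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}

\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{constr}[theo]{Construction}

\setlist[enumerate]{label=(\roman*)}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\pure}{{\textup{pure}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title[Cofibrant generation of pure monomorphisms]{Cofibrant generation of pure monomorphisms of presheaves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

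\begin{document}

\begin{abstract}
Cox, Feigert, Kamsma, Mazari-Armida and Rosick\'y proved that a small category $\cc$ is locally linearly preordered exactly when the pure monomorphisms of $\Set^\cc$ are cofibrantly generated, and exactly when they carry a stable independence relation. We give a short proof of all seven equivalent conditions in their theorem. One direction splices two solutions of a system of equations, and the other takes place inside a product of two explicit presheaves. We use neither the compactness theorem nor the general equivalence between cofibrant generation and stable independence. We also answer a question of theirs, using a monoid with four elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An embedding of algebras is pure if it makes no new finite system of equations solvable. When the pure monomorphisms of a variety are cofibrantly generated, the small object argument supplies enough pure injectives. This happens for modules over any ring \cite{LPRV}. For acts over a monoid the answer depends on the monoid, as the early work of Wenzel \cite{W} and Banaschewski \cite{Ba} on pure injectives already suggests. Borceux and Rosick\'y \cite{BRo} found sufficient conditions for a presheaf category $\Set^\cc$, and Cox, Feigert, Kamsma, Mazari-Armida and Rosick\'y \cite{CFKMR} then obtained a complete classification. Our purpose is to prove their theorem by elementary means.

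The proof in \cite{CFKMR} has three substantial ingredients. The first is an inductive construction of a presheaf with the order property, adapted from Mustafin \cite{Mu} and then enlarged by compactness. The second is an analysis of connecting paths, also going back to \cite{Mu}, which shows that pullback squares of pure monomorphisms are pure effective. The third is the general equivalence between cofibrant generation and stable independence \cite[Theorem 3.1]{LRV1}. A gap in the proof of that equivalence has since been repaired by Cox, Kamsma and Rosick\'y \cite{CKR}, using the fat small object argument.

We replace the first ingredient by an explicit formula and the second by a one-paragraph argument, and we dispense with the third. We quote only the basic closure properties of pure monomorphisms and two textbook properties of accessible categories (Facts \ref{pure-facts} and \ref{accessible-facts}).

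\textbf{Main results.} The classification is in terms of the following condition.
\begin{defi}[\cite{CFKMR}]
A category is \emph{locally linearly preordered} if, of any two arrows $f$ and $g$ with a common domain, one factors through the other: $g = hf$ or $f = hg$ for some arrow $h$.
\end{defi}
\begin{theo}[\cite{CFKMR}]
\label{main-short}
For every small category $\cc$, these conditions are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item The class of pure monomorphisms of $\Set^\cc$ is cofibrantly generated.
\item $\Set^\cc_\pure$ admits a stable independence relation.
\item $\cc$ is locally linearly preordered.
\end{enumerate}
\end{theo}
The full statement \cite[Theorem 5.1]{CFKMR} has four more conditions, and we prove it as Theorem \ref{classification}. In addition, Example \ref{four-elements} shows that having enough pure injectives is strictly weaker than these conditions, which answers \cite[Question 5.5]{CFKMR}.

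\textbf{Overview and proof strategy.} Section \ref{sec:bad} treats categories that are not locally linearly preordered. As in \cite{Mu, CFKMR}, we glue copies of a representable presheaf so as to encode a linear order. The new point is that the two kinds of gluing can be carried out separately, one in each factor of a product, so that no induction is needed. The resulting presheaf refutes cofibrant generation by a counting argument, and stable independence by a transposition.

Section \ref{sec:unions} treats locally linearly preordered categories. Here cofibrant generation and stability both follow from one fact: the union of two pure subpresheaves is pure. For acts, Feigert, Herden and Mazari-Armida \cite[Fact 2.27]{FHM} derived this from the path analysis of \cite{CFKMR}. We prove it directly, keeping from \cite[Lemma 4.4]{CFKMR} the idea of dividing the variables into two groups. The passage from unions to cofibrant generation is the classical argument with effective unions \cite{Barr, B, BRo}.

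Section \ref{sec:classification} assembles the theorem. For the equivalence of (1) and (3) alone, the reader can skip everything that mentions independence.

\section{Preliminaries}
We fix a small category $\cc$, and an infinite cardinal $\mu$ that is at least the number of arrows of $\cc$.

\subsection{Presheaves}
A \emph{presheaf} is a functor $L \colon \cc \to \Set$. We regard it as a many-sorted unary algebra on the disjoint union of the sets $L(X)$, and write $h \cdot x$ for $L(h)(x)$. A subset $S \subseteq L$ generates the subpresheaf $\gen{S} = \{h \cdot x : x \in S,\ h \text{ an arrow from the sort of } x\}$.

Monomorphisms are the injective homomorphisms, and we treat them as inclusions when convenient. Unions and intersections of subpresheaves are subpresheaves. For $A, B \subseteq L$, the pullback of $A \to L \leftarrow B$ is $A \cap B$, and the pushout of $A \leftarrow A \cap B \to B$ is $A \cup B$.

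\subsection{Purity and cofibrant generation}
A subpresheaf $K \subseteq L$ is \emph{pure}, written $K \leq L$, if every finite system of equations with parameters in $K$ that is solvable in $L$ is solvable in $K$. A monomorphism is \emph{pure} if its image is. Presheaves and pure monomorphisms form the category $\Set^\cc_\pure$.

\begin{rem}
\label{normal-form}
We have $K \leq L$ if and only if the following holds. Whenever $v$ is a solution in $L$ of a finite system of equations of the form $h \cdot x = y$, with $x$ and $y$ variables, there is a solution $w$ in $K$ such that $w(x) = v(x)$ for all $x$ with $v(x) \in K$.

For necessity, treat the values of $v$ that lie in $K$ as parameters. For sufficiency, replace parameters by new variables, and replace each equation $h \cdot x = h' \cdot x'$ by $h \cdot x = y$ and $h' \cdot x' = y$, with $y$ new.
\end{rem}

The first two items below are immediate from the definition, and the third is \cite[Proposition 15]{AR-pure}.
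\begin{fact}
\label{pure-facts}
Pure monomorphisms have the following properties.
\begin{enumerate}
\item They include the split monomorphisms and are closed under composition. If $u'u$ is a pure monomorphism, then so is $u$.
\item A directed union of pure subpresheaves of $L$ is pure in $L$. If $K$ is pure in each member of a directed union, then it is pure in the union.
\item Any pushout of a pure monomorphism is a pure monomorphism.
\end{enumerate}
By (i) and (ii), they are also closed under retracts and transfinite composition.
\end{fact}

A class of arrows is \emph{cofibrantly generated} if, for some set $\cx$ of arrows, it consists precisely of the retracts of transfinite compositions of pushouts of members of $\cx$. Retracts are taken in the category of arrows.

We will need a routine L\"owenheim--Skolem argument.
\begin{lemma}
\label{ls}
Let $K \leq L$ and let $S \subseteq L$ with $|S| \leq \mu$. Then there is $B \leq L$ such that $S \subseteq B$, $|B| \leq \mu$ and $K \cap B \leq L$.
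\end{lemma}
\begin{proof}
Fix countably many variables of each sort. For every finite system with parameters in $L$ that is solvable in $L$, choose a solution, taking it in $K$ if all the parameters lie in $K$. Let $B$ be the closure of $S$ under these choices. There are at most $\mu$ systems over a set of size at most $\mu$, so $|B| \leq \mu$. The equations $h \cdot b = y$ show that $B$ is a subpresheaf, and both $B$ and $K \cap B$ are pure in $L$ by construction.
\end{proof}

\subsection{Stable independence}
Recall that a category is \emph{$\lambda$-accessible}, for $\lambda$ regular, if it has $\lambda$-directed colimits and each of its objects is a $\lambda$-directed colimit of members of a fixed set of $\lambda$-presentable objects. Here $A$ is \emph{$\lambda$-presentable} if $\hom(A,-)$ preserves $\lambda$-directed colimits. \emph{Accessible} means $\lambda$-accessible for some $\lambda$.
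\begin{fact}[{\cite[Section 2.A]{AR}}]
\label{accessible-facts}
An accessible category is $\lambda$-accessible for arbitrarily large regular $\lambda$, and each of its objects is $\lambda$-presentable for all sufficiently large regular $\lambda$.
\end{fact}

By a \emph{square} $(K; A, B; L)$ we mean a commuting square in $\Set^\cc_\pure$:
\[
\xymatrix@=1.2pc{
  A \ar[r] & L \\
  K \ar[u] \ar[r] & B \ar[u]
}
\]
It is \emph{pure effective} if the induced arrow $A \sqcup_K B \to L$ is a pure monomorphism. Pushouts and pullbacks are always computed in $\Set^\cc$. Squares $(K; A, B; L)$ and $(K; A, B; L')$ on the same span $A \leftarrow K \to B$ are \emph{equivalent} if there are pure monomorphisms $L \to N \leftarrow L'$ that induce the same arrow $A \to N$ and the same arrow $B \to N$.

\begin{defi}[{\cite[Section 3]{LRV}}]
A \emph{stable independence relation} on $\Set^\cc_\pure$ is a class of squares, called \emph{independent}, that is closed under isomorphism and equivalence and has the following properties.
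\begin{itemize}
\item \emph{Symmetry}: it is closed under exchanging $A$ and $B$.
\item \emph{Existence}: there is an independent square on every span.
\item \emph{Uniqueness}: independent squares on the same span are equivalent.
\item \emph{Transitivity}: it is closed under pasting squares along a side.
\item \emph{Accessibility}: the category $\ci$, with pure monomorphisms as objects and independent squares as morphisms, is accessible.
\end{itemize}
\end{defi}

\begin{rem}[{\cite[Lemma 3.12]{LRV}}]
\label{trivial-squares}
If one leg of a span is an identity, then a pushout shows that any two squares on it are equivalent. By existence they are all independent.
\end{rem}

\section{A single bad configuration}
\label{sec:bad}
Given arrows $f$ and $g$ of $\cc$ with a common domain, let $\varphi(x,y)$ be the formula
\[
\exists z\,(f \cdot z = x \wedge g \cdot z = y).
\]
Homomorphisms preserve $\varphi$, and pure monomorphisms also reflect it.

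\begin{defi}[\cite{CFKMR}]
A presheaf \emph{interprets a complete bipartite graph} if, for some $f$ and $g$, it has infinite subsets $A$ and $B$ with $\varphi(a,b)$ for all $a \in A$ and $b \in B$. It has the \emph{span-induced order property} if, for some $f$ and $g$, it has elements $(a_i)_{i<\omega}$ and $(b_j)_{j<\omega}$ such that $\varphi(a_i,b_j)$ holds exactly when $i \leq j$.
\end{defi}

\begin{theo}
\label{negative}
Suppose that $\cc$ is not locally linearly preordered.
\begin{enumerate}
\item Some presheaf has the span-induced order property and interprets a complete bipartite graph.
\item The class of pure monomorphisms is not cofibrantly generated.
\item $\Set^\cc_\pure$ admits no stable independence relation.
\end{enumerate}
\end{theo}

For the rest of the section, fix arrows $f$ and $g$ with domain $X$, neither of which factors through the other. In the representable presheaf $R = \cc(X,-)$ this says that $f \notin \gen{g}$ and $g \notin \gen{f}$.

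\begin{constr}
\label{product}
Let $\kappa$ be an infinite cardinal, and let $\theta$ be the ordinal sum $\kappa + \kappa$. Indices range over the ordinals $\leq \theta$.

Take one copy of $R$ for each index. Let $P$ be the result of gluing all these copies along $\gen{g}$, and let $Q$ be the result of gluing them along $\gen{f}$ instead. Write $p_i \in P$ and $q_i \in Q$ for the $i$th copy of $\id_X$. Then $g \cdot p_i$ and $f \cdot q_i$ do not depend on $i$. On the other hand, since $f \notin \gen{g}$ and $g \notin \gen{f}$,
\begin{equation}
\label{separate}
f \cdot p_i \in \gen{p_k} \implies i = k, \qquad g \cdot q_j \in \gen{q_l} \implies j = l.
\end{equation}
In $P \times Q$, put $c_{i,j} = (p_i, q_j)$. Then $a_i = f \cdot c_{i,j}$ depends only on $i$, and $b_j = g \cdot c_{i,j}$ depends only on $j$. Define
\[
K = \gen{c_{i,\theta} : i \leq \theta} \quad \subseteq \quad L = \gen{c_{i,j} : i \leq j \leq \theta}.
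\]
Note that $a_i \in K$ and $b_j \in L$ for all $i$ and $j$. By \eqref{separate}, the $a_i$ are pairwise distinct, so are the $b_j$, and $b_\kappa \notin K$.
\end{constr}

\begin{lemma}
\label{product-properties}
In Construction \ref{product}:
\begin{enumerate}
\item $L \models \varphi(a_i, b_j)$ if and only if $i \leq j$;
\item $K$ is a retract of $L$, and so $K \leq L$;
\item every permutation $\sigma$ of the indices induces an automorphism of $K$ with $c_{i,\theta} \mapsto c_{\sigma(i),\theta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $i \leq j$ then $c_{i,j}$ is a witness. Conversely, a witness lies in some $\gen{c_{k,l}}$ with $k \leq l$. Then $a_i, b_j \in \gen{c_{k,l}}$, so $i = k$ and $j = l$ by \eqref{separate}.

(ii) In the second coordinate, fold every copy of $R$ onto the $\theta$th copy.

(iii) In the first coordinate, permute the copies of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(i) and (ii)]
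For (i), take any $\kappa$. By Lemma \ref{product-properties}(i), the finite indices give the order property in $L$, and the sets $\{a_i : i < \kappa\}$ and $\{b_j : j \geq \kappa\}$ give a complete bipartite graph.

For (ii), suppose that a set $\cx$ generates the pure monomorphisms. Take $\kappa$ greater than the size of every codomain in $\cx$. The inclusion $K \leq L$ is a retract of the composite of a continuous chain $(M_\alpha)_{\alpha \leq \delta}$ of pushouts of members of $\cx$. All arrows in this chain are pure, and $|M_{\alpha+1} \setminus M_\alpha| < \kappa$. The retraction consists of $s \colon L \to M_\delta$ and $r \colon M_\delta \to L$ with $rs = \id_L$, $s(K) \subseteq M_0$ and $r(M_0) \subseteq K$.

As $b_\kappa \notin K$ we have $s(b_\kappa) \notin M_0$, so $s(b_\kappa) \in M_{\alpha+1} \setminus M_\alpha$ for some $\alpha$. For each $i < \kappa$, the formula $\varphi(s(a_i), s(b_\kappa))$ holds in $M_\delta$. By purity there is $z_i \in M_{\alpha+1}$ with
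\[
f \cdot z_i = s(a_i) \qquad \text{and} \qquad g \cdot z_i = s(b_\kappa).
\]
The first equation makes the $z_i$ pairwise distinct, and the second puts them outside $M_\alpha$. This contradicts $|M_{\alpha+1} \setminus M_\alpha| < \kappa$.
\end{proof}

Part (iii) is an instance of the familiar conflict between stability and the order property, developed in general in \cite[Sections 8 and 9]{LRV}. The automorphisms of $K$ allow a direct argument, for which we first extract local character from accessibility.

\begin{lemma}
\label{local-character}
For every stable independence relation on $\Set^\cc_\pure$ there is an infinite cardinal $\kappa$ with the following property. Whenever $K \leq L$ and $b \in L$, there is an independent square of inclusions $(K_0; K, L_0; L)$ with $b \in L_0$ and $|L_0| < \kappa$.
\end{lemma}
\begin{proof}
By Fact \ref{accessible-facts}, choose $\lambda$ so that $\ci$ is $\lambda$-accessible and $\id_M$ is $\lambda$-presentable in $\ci$ whenever $|M| \leq \mu$. Let $\kappa$ exceed the sizes of the codomains in a set of objects witnessing $\lambda$-accessibility. Then any $(K \leq L)$ is a $\lambda$-directed colimit in $\ci$ of objects $(K_t \leq L_t)$ with $|L_t| < \kappa$. We identify these with their images in $L$. The squares $(K_t; K, L_t; L)$ are independent, so it suffices to show that the pure subpresheaf $L' = \bigcup_t L_t$ is all of $L$.

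By Lemma \ref{ls}, each element of $K$ lies in some $M \leq K$ with $|M| \leq \mu$. By Remark \ref{trivial-squares} the inclusions form a morphism $\id_M \to (K \leq L)$ of $\ci$, and it factors through some $(K_t \leq L_t)$. Hence $K \subseteq L'$.

The two coprojections $u, u' \colon L \to L \sqcup_{L'} L$ are pure and agree exactly on $L'$. By Remark \ref{trivial-squares} again, $(\id_K, u)$ and $(\id_K, u')$ are parallel morphisms of $\ci$ out of $(K \leq L)$. They agree on the colimit cocone, so $u = u'$ and $L' = L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(iii)]
Suppose that there is a stable independence relation. Carry out Construction \ref{product} with $\kappa$ from Lemma \ref{local-character}, and take an independent square $(K_0; K, L_0; L)$ with $b_\kappa \in L_0$ and $|L_0| < \kappa$. Then $K_0 \subseteq \gen{c_{k,\theta} : k \in J}$ for some $J$ with $|J| < \kappa$. Pick indices $i < \kappa < i'$ outside $J$. Transposing them gives an automorphism $\tau$ of $K$ that fixes $K_0$ pointwise and sends $a_i$ to $a_{i'}$.

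Precomposing the side $K \to L$ with $\tau$ yields an isomorphic, hence independent, square on the same span. By uniqueness there are pure monomorphisms $u, u' \colon L \to N$ that agree on $L_0$ and satisfy $u = u'\tau$ on $K$. Thus $u(a_i) = u'(a_{i'})$ and $u(b_\kappa) = u'(b_\kappa)$. Now $L \models \varphi(a_i, b_\kappa)$, while $u$ preserves $\varphi$ and $u'$ reflects it. So $L \models \varphi(a_{i'}, b_\kappa)$, contradicting Lemma \ref{product-properties}(i).
\end{proof}

\section{Unions of pure subpresheaves}
\label{sec:unions}
The other direction rests on one theorem, which we prove first and then apply twice.

\begin{theo}
\label{union}
Suppose that $\cc$ is locally linearly preordered. If $A \leq L$ and $B \leq L$, then $A \cup B \leq L$.
\end{theo}
\begin{proof}
We use Remark \ref{normal-form}. Let $v$ be a solution in $L$ of a system of that form, and let $v_A$ and $v_B$ be the solutions in $A$ and $B$ that the remark provides. Put
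\[
D = \{ d \in L : \gen{d} \text{ meets } A \setminus B \},
\qquad
w(x) = \begin{cases}
v_A(x) & \text{if } v(x) \in D, \\
v_B(x) & \text{if } v(x) \notin D.
\end{cases}
\]
Since $D$ contains $A \setminus B$ and is disjoint from $B$, we have $w(x) = v(x)$ whenever $v(x) \in A \cup B$.

It remains to check that $w$ satisfies each equation $h \cdot x = y$ of the system. This is clear if $v(x)$ and $v(y)$ are both in $D$ or both outside $D$. As $v(y) \in \gen{v(x)}$, the only other case is $v(x) \in D$ and $v(y) \notin D$. Pick $a \in \gen{v(x)} \cap (A \setminus B)$. Both $a$ and $v(y)$ lie in $\gen{v(x)}$, so the hypothesis on $\cc$ gives $a \in \gen{v(y)}$ or $v(y) \in \gen{a}$. The former is impossible because $v(y) \notin D$. Hence $v(y) \in A$, and
\[
w(y) = v(y) = v_A(y) = h \cdot v_A(x) = h \cdot w(x). \qedhere
\]
\end{proof}

\begin{coro}
\label{generation}
If $\cc$ is locally linearly preordered, then the pure monomorphisms are cofibrantly generated by those whose codomain has size at most $\mu$.
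\end{coro}
\begin{proof}
These arrows form a set up to isomorphism, and everything they generate is pure by Fact \ref{pure-facts}. Conversely, let $K \leq L$ and enumerate $L$ as $(x_\alpha)_{\alpha < \delta}$. We build a continuous chain of pure subpresheaves $K_\alpha \leq L$, starting from $K_0 = K$. Given $K_\alpha$, Lemma \ref{ls} provides $B \leq L$ with $x_\alpha \in B$, $|B| \leq \mu$ and $K_\alpha \cap B \leq B$. Put $K_{\alpha+1} = K_\alpha \cup B$. This is pure in $L$ by Theorem \ref{union}, and $K_\alpha \to K_{\alpha+1}$ is a pushout of $K_\alpha \cap B \to B$. Limit stages are pure by Fact \ref{pure-facts}(ii), and $K_\delta = L$.
\end{proof}

\begin{coro}
\label{stable}
If $\cc$ is locally linearly preordered, then the pure effective squares coincide with the pullback squares and form a stable independence relation on $\Set^\cc_\pure$.
\end{coro}
\begin{proof}
For a square $(K; A, B; L)$, the arrow $A \sqcup_K B \to L$ is injective exactly when $K = A \cap B$. Its image $A \cup B$ is pure by Theorem \ref{union}, so the two classes coincide.

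Pullback squares are closed under isomorphism and equivalence, and satisfy symmetry and transitivity. Pushouts give existence, by Fact \ref{pure-facts}(iii). They also give uniqueness: for two pure effective squares on one span, take the pushout of $L \leftarrow A \sqcup_K B \to L'$.

For accessibility, note that a morphism $(K \leq L) \to (K' \leq L')$ of $\ci$ is just a pure monomorphism $u \colon L \to L'$ with $u^{-1}(K') = K$. Given a directed diagram $(K_t \leq L_t)_t$, viewed as consisting of inclusions, let $K$ and $L$ be the unions. Then $K \cap L_t = K_t$. By Fact \ref{pure-facts} we have $L_t \leq L$ and $K \leq L$, and a homomorphism out of $L$ is a morphism of $\ci$ exactly when its restrictions to the $L_t$ are. So $(K \leq L)$ is the colimit.

If the diagram is $\mu^+$-directed and $|L'| \leq \mu$, then any morphism $(K' \leq L') \to (K \leq L)$ has its image in some $L_t$, and factors uniquely through that $(K_t \leq L_t)$. So such objects $(K' \leq L')$ are $\mu^+$-presentable. Finally, by Lemma \ref{ls}, every $(K \leq L)$ is the $\mu^+$-directed union of the objects $(K \cap B \leq B)$, where $B \leq L$, $K \cap B \leq L$ and $|B| \leq \mu$. Thus $\ci$ is $\mu^+$-accessible.
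\end{proof}

\section{The classification}
\label{sec:classification}
We can now prove \cite[Theorem 5.1]{CFKMR} in full, and with it Theorem \ref{main-short}.

\begin{theo}
\label{classification}
For every small category $\cc$, these conditions are equivalent.
\begin{enumerate}
\item The class of pure monomorphisms of $\Set^\cc$ is cofibrantly generated.
\item The class of pure effective squares is a stable independence relation on $\Set^\cc_\pure$.
\item The class of pullback squares is a stable independence relation on $\Set^\cc_\pure$.
\item $\Set^\cc_\pure$ admits a stable independence relation.
\item No presheaf on $\cc$ interprets a complete bipartite graph.
\item No presheaf on $\cc$ has the span-induced order property.
\item $\cc$ is locally linearly preordered.
\end{enumerate}
\end{theo}
\begin{proof}
If (vii) fails, then all of (i)--(vi) fail by Theorem \ref{negative}. Assume (vii). Corollaries \ref{generation} and \ref{stable} give (i)--(iv). For (v) and (vi), let $f$ and $g$ have a common domain. If $g = hf$ then $\varphi(a,b)$ implies $b = h \cdot a$, and if $f = hg$ then it implies $a = h \cdot b$. So the relation $\varphi$ or its converse is a partial function. This rules out both configurations, since each contains $a_0 \neq a_1$ and $b_0 \neq b_1$ with $\varphi(a_0,b_0)$, $\varphi(a_0,b_1)$ and $\varphi(a_1,b_1)$.
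\end{proof}

A presheaf $M$ is \emph{pure injective} if every homomorphism $K \to M$ extends along every $K \leq L$. There are \emph{enough pure injectives} if each presheaf is pure in a pure injective one. By the small object argument \cite[Proposition 1.3]{B}, this follows from the conditions of Theorem \ref{classification}. In \cite[Question 5.5]{CFKMR} it is asked whether a presheaf category can have enough pure injectives without satisfying them. We finish by showing that it can.

\begin{exam}
\label{four-elements}
Let $\cc$ be the monoid $\{1, f, g, 0\}$ with $f^2 = f$, $g^2 = g$ and $fg = gf = 0$. Neither of $f$ and $g$ factors through the other, so the pure monomorphisms are not cofibrantly generated. We claim that they all split. Taking pushouts then shows that \emph{every} presheaf is pure injective.

Let $K \leq L$. If $K$ is empty then so is $L$, by purity. Otherwise choose $e \in 0 \cdot K$, which is a fixed point of the action. Let $r \colon L \to K$ be the identity on $K$, and for $x \notin K$ put
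\[
r(x) = \begin{cases}
\text{a witness in $K$ for } \varphi(f \cdot x, g \cdot x) & \text{if } f \cdot x, g \cdot x \in K, \\
f \cdot x & \text{if } f \cdot x \in K,\ g \cdot x \notin K, \\
g \cdot x & \text{if } f \cdot x \notin K,\ g \cdot x \in K, \\
0 \cdot x & \text{if } f \cdot x, g \cdot x \notin K,\ 0 \cdot x \in K, \\
e & \text{if } 0 \cdot x \notin K.
\end{cases}
\]
The witness in the first line exists by purity. Compare $r(f \cdot x)$ with $f \cdot r(x)$. If $f \cdot x \in K$, both equal $f \cdot x$. If $f \cdot x \notin K$ and $0 \cdot x \in K$, both equal $0 \cdot x$. If $0 \cdot x \notin K$, both equal $e$. So $r$ commutes with $f$, and by symmetry with $g$. These generate the monoid, so $r$ is a retraction.
\end{exam}

\end{document}
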